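# Oblivious Transfer from Channels of Small Log-Ratio Leakage: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that a channel hands each of two parties a bit and some side information. The bits agree with probability $\frac12+\alpha$, and each party's view is $(\epsilon,\delta)$-differentially private with respect to whether they agree. Haitner, Mazor, Shaltiel and Silbak [TCC '19] proved that such a channel yields oblivious transfer (OT) whenever $\alpha\ge c_1\epsilon^2$ and $\delta\le\epsilon^2$. Their proof combines a composition theorem for log-ratio distance with Wullschleger's amplification theorem for weak binary symmetric channels.

We give a short, self-contained proof that uses neither. We regard the disagreement bit as a secret shared between the parties. Four such bits, conditioned on odd parity, form a noisy multiplication triple, and twelve noisy triples combine into one whose failure probability is quadratically smaller. The reduction runs in strict polynomial time and has error $2^{-\kappa}$.

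We also derive the computational version of the theorem, and its application to differentially private computation of XOR.

## 1 Introduction

Oblivious transfer lets a receiver learn one of a sender's two bits, without revealing its choice and without learning the other bit. It suffices for general secure computation [GMW87], and much work has gone into finding the weakest resources from which it can be built. Noisy channels are one such resource [CK88], even when they leak a little information about their noise [DKS99, Wul09].

Haitner, Mazor, Shaltiel and Silbak [HMSS19] showed that the leakage may be far larger than the correlation between the parties' bits, provided that it is bounded in log-ratio distance. They used this to determine when differentially private computation of XOR requires OT. This paper gives a simpler proof of their theorem.

### 1.1 Our Results

The three theorems below are due to [HMSS19]. Our contribution is the proof.

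#### 1.1.1 The Information Theoretic Setting

A channel gives each party $\mathsf P\in\{\mathsf A,\mathsf B\}$ a view $V^{\mathsf P}$, which includes an output bit $O^{\mathsf P}$. Its *noise* is $E=O^{\mathsf A}\oplus O^{\mathsf B}$. It has *$\alpha$-agreement* if $\Pr[E=0]=\frac12+\alpha$. It has *$(\epsilon,\delta)$-leakage* if each party's view is $(\epsilon,\delta)$-differentially private with respect to $E$.

**Theorem 1.1** ([HMSS19, Theorem 4.2]). *There are a constant $c_1$ and a PPT protocol $\Delta$, using only the output bits of its channel, with the following property. Let $\delta\le\epsilon^2$ and $\max\{c_1\epsilon^2,\alpha_{\max}/2\}\le\alpha\le\alpha_{\max}<1/8$. If $C$ has $\alpha$-agreement and $(\epsilon,\delta)$-leakage, then $\Delta^C(1^\kappa,1^{\lfloor 1/\alpha_{\max}\rfloor})$ is a semi-honest statistically secure OT.*

The condition $\alpha=\Omega(\epsilon^2)$ is necessary, as randomized response shows [HMSS19].

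**Comparison with the original proof.** That proof has four parts:

1. It proves a composition theorem for log-ratio distance.
2. It analyzes an exponential-time distillation protocol, and shows that an efficient recursive protocol emulates it.
3. It truncates and balances the resulting channel, and converts it into a weak binary symmetric channel.
4. It invokes the theorem of [Wul09], which itself rests on the amplification of weak OT [Wul07].

We keep the recursive protocol and dispense with the rest. The first two parts become an elementary inequality and an exact identity for one level of the recursion. The last two become a direct construction of multiplication triples. Our proof of Theorem 1.1 consists of Proposition 3.2 and Section 4.1. It uses no concentration bound and cites no cryptographic result.

#### 1.1.2 The Computational Setting

**Theorem 1.2** (informal; see Theorem 4.12). *For noticeable $\alpha$, Theorem 1.1 extends to channels that are only computationally indistinguishable from channels of small leakage. The resulting OT is computationally secure.*

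#### 1.1.3 Application: Two-Party Differentially Private XOR

**Theorem 1.3** (informal; see Theorem 5.2). *A PPT $\epsilon$-differentially private protocol that computes XOR with perfect agreement and noticeable accuracy $\beta\ge 4c_1\epsilon^2$ implies OT.*

### 1.2 Related Work

**Advantage distillation.** Comparing parities and discarding mismatches goes back to Maurer [Mau93]. Protocol 4.7, iterated, is the efficient amplification protocol of [HMSS19]. The Bhattacharyya coefficient is a known tool for such protocols in key agreement [OW93]. In particular, Tan, Lim and Renner [TLR20] compare its quantum analogue with the odds of disagreement, and these are the two quantities we track.

**OT from weak channels.** Crépeau and Kilian [CK88] obtained OT from a binary symmetric channel, using the parity of two noise bits to create an erasure. Later work on weak channels [DKS99, Wul07, Wul09] passes through weak OT, whose three parameters (two leakages and an error) are improved by separate reductions. The recent result on differentially private inner product [HMSTY25] also concludes by invoking [Wul09]. We know of no earlier proof of Theorem 1.1 that avoids this route.

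**Triples and combiners.** Multiplication triples are due to Beaver [Bea91], and secret-shared tables with a random shift appear in [IKMOP13]. Protocol 4.9 is an elementary error-tolerant combiner in the sense of [HKNRR05, HIKN08, PW08], and recursing on such a gadget is a standard idea from fault tolerance. Replacing statistical distance by a good event is also standard; see [MPR07]. We have not seen the four-call construction of triples (Protocol 4.8) elsewhere.

### Paper Organization

Section 2 outlines the argument, and Section 3 fixes definitions. Section 4 proves Theorems 1.1 and 1.2. Section 5 proves Theorem 1.3.

## 2 Our Technique

A call to the channel gives the parties XOR shares of the noise bit $E$. They can therefore reveal any parity of noise bits, and doing so tells each of them that parity and nothing more. We use this operation in three ways.

### 2.1 Two Calls of Even Parity

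Let $\lambda\approx e^{-4\alpha}$ be the odds that $E=1$. Let $\rho\ge1-O(\epsilon^2)$ be the Bhattacharyya coefficient between a party's views given $E=0$ and given $E=1$. Conditioning two calls on even parity maps $(\lambda,\rho)$ to exactly $(\lambda^2,\rho^2)$. After about $\log(1/\alpha)$ such steps, $\lambda$ is a small constant, while $1-\rho=O(\epsilon^2/\alpha)$ is still tiny. This is where the threshold $\alpha\approx\epsilon^2$ comes from.

### 2.2 Four Calls of Odd Parity

Arrange four noise bits in a $2\times2$ table, and condition on odd parity. Since the noise is now rare, the table most likely contains a single $1$, at a uniformly random position $(u,v)$. The bottom row then sums to $u$, the right column sums to $v$, and their common entry is $uv$. So the parties hold shares of a multiplication triple $(u,v,uv)$, and one such triple gives OT.

### 2.3 Tolerating One Bad Triple

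With small constant probability, the triple is wrong or exposed. To fix both problems at once, write $u=x_0\oplus x_1$ and $v=y_0\oplus y_1$, and compute each of the four products $x_iy_j$ three times. A single bad triple is outvoted, and it exposes only one $x_i$ and one $y_j$. Thus the failure probability drops from $\gamma$ to $\binom{12}{2}\gamma^2$, and we recurse.

## 3 Preliminaries

### 3.1 Distributions and Random Variables

All distributions are discrete, and $\mathrm{SD}$ denotes statistical distance.

**Definition 3.1** (log-ratio distance and affinity). We write $D_0\approx_{\epsilon,\delta}D_1$ if $D_b(S)\le e^\epsilon D_{1-b}(S)+\delta$ for every set $S$ and both $b\in\{0,1\}$. The *affinity* (Bhattacharyya coefficient) of $D_0$ and $D_1$ is
$$\rho(D_0,D_1)=\sum_\omega\sqrt{D_0(\omega)D_1(\omega)}.$$

Directly from the definition, $\rho(D,D)=1$, and $\rho$ is multiplicative over product distributions.

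**Proposition 3.2.** *Let $\rho=\rho(D_0,D_1)$.*

1. *$\mathrm{SD}(D_0,D_1)\le\sqrt{1-\rho^2}$.*
2. *If $D_0\approx_{\epsilon,\delta}D_1$, then $1-\rho\le\delta+\epsilon^2/4$.*

*Proof.* Let $\tau=\mathrm{SD}(D_0,D_1)$. The pointwise minimum of $D_0$ and $D_1$ sums to $1-\tau$, and their pointwise maximum sums to $1+\tau$. By Cauchy–Schwarz, $\rho^2\le(1-\tau)(1+\tau)$, which is the first item.

For the second, consider a point with $p=D_0(\omega)\ge q=D_1(\omega)$, and put $p'=\min\{p,e^\epsilon q\}$. Since $e^{-\epsilon}p'\le q\le p'\le p$,
$$(\sqrt p-\sqrt q)^2\le(p-p')+(\sqrt{p'}-\sqrt q)^2\le(p-p')+p\,\epsilon^2/4 .$$
The terms $p-p'$ sum to $D_0(S)-e^\epsilon D_1(S)\le\delta$, where $S=\{D_0>e^\epsilon D_1\}$. So these points contribute at most $\delta+\epsilon^2/4$ to
$$\sum_\omega\big(\sqrt{D_0(\omega)}-\sqrt{D_1(\omega)}\big)^2=2(1-\rho).$$
By symmetry, the same bound holds for the remaining points. ∎

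We also use the following standard fact.

**Fact 3.3** (rejection sampling). *Suppose that independent, identical trials are repeated until one is accepted. The accepted trial is distributed as one trial conditioned on acceptance, and is independent of the list of rejected trials. The expected total cost is the expected cost of one trial divided by the acceptance probability.*

### 3.2 Channels

**Definition 3.4** (channels). A *channel* is a random variable $C=((V^{\mathsf A},O^{\mathsf A}),(V^{\mathsf B},O^{\mathsf B}))$, where each $O^{\mathsf P}$ is a bit determined by $V^{\mathsf P}$. We assume that its noise $E=O^{\mathsf A}\oplus O^{\mathsf B}$ is not constant. Let $D_b^{\mathsf P}$ be the distribution of $V^{\mathsf P}$ given $E=b$. The channel has *$(\epsilon,\delta)$-leakage to $\mathsf P$* if $D^{\mathsf P}_0\approx_{\epsilon,\delta}D^{\mathsf P}_1$. We write
$$\lambda(C)=\frac{\Pr[E=1]}{\Pr[E=0]},\qquad\rho_{\mathsf P}(C)=\rho(D^{\mathsf P}_0,D^{\mathsf P}_1).$$

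Each call to a channel draws an independent sample. A protocol without inputs, in which each party outputs a bit, induces a channel.

All our protocols are *oblivious*: the parties act only on the output bits of their calls, although their views record everything that the calls give them.

### 3.3 Shared Bits

A *sharing* $[x]$ of a bit $x$ consists of a bit $x^{\mathsf A}$ held by $\mathsf A$ and a bit $x^{\mathsf B}$ held by $\mathsf B$, with $x=x^{\mathsf A}\oplus x^{\mathsf B}$. The shares need not be uniform. For example, the outputs of a channel are a sharing $[E]$ of its noise. The parties can compute affine functions of shared bits locally.

To *open* $[x]$, both parties announce their shares. Each party knows its own share, so receiving the other one is equivalent to receiving $x$. We therefore record an opening in a view simply as the value $x$.

To *multiply* $[x]$ and $[y]$ using a triple of sharings $([u],[v],[w])$, the parties open $a=x\oplus u$ and $b=y\oplus v$, and set $[s]=[w]\oplus a[v]\oplus b[u]\oplus ab$, as in [Bea91]. Expanding $xy=(a\oplus u)(b\oplus v)$ gives
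$$s=xy\oplus(w\oplus uv).\tag{1}$$
We call $w\oplus uv$ the *defect* of the triple.

### 3.4 Oblivious Transfer

In OT, $\mathsf A$ holds bits $m_0,m_1$, and $\mathsf B$ holds a bit $c$ and should output $m_c$. Strings are transferred bit by bit. For an input $z=(m_0,m_1,c)$, let $z^{\mathsf A}$ be $z$ with $c$ replaced by $0$, and let $z^{\mathsf B}$ be $z$ with $m_{1-c}$ replaced by $0$.

**Definition 3.5** (semi-honest OT). A protocol has *error $\gamma$ against $\mathsf P$* if for every $z$, the pairs
$$(\text{view of }\mathsf P\text{ on }z,\ \text{output of }\mathsf B\text{ on }z)\quad\text{and}\quad(\text{view of }\mathsf P\text{ on }z^{\mathsf P},\ m_c)$$
are within statistical distance $\gamma$. It is *statistically secure* if its error against each party is negligible. It is *computationally secure* if, for each party, the two pairs are computationally indistinguishable.

This implies the usual simulation-based definition. The simulator computes $z^{\mathsf P}$ from the input and output of $\mathsf P$, and runs the protocol on it.

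## 4 Amplification of Channels with Small Log-Ratio Leakage

### 4.1 The Information Theoretic Setting

We prove the following version of Theorem 1.1, which treats each party separately.

**Theorem 4.1** (small leakage implies OT). *There is an oblivious protocol $\Delta$ that, on common input $(1^\kappa,1^N)$, always runs in time $\mathrm{poly}(\kappa,N)$ and makes $O(\kappa^4N^2)$ channel calls, and for which the following holds. Let $C$ have $\alpha$-agreement and $(\epsilon,\delta)$-leakage to $\mathsf P$, where*
$$\alpha\le\tfrac14,\qquad\tfrac14\le N\alpha\le1,\qquad\delta+\frac{\epsilon^2}{4}\le\frac{\alpha}{2\cdot10^7}.$$
*Then $\Delta^C(1^\kappa,1^N)$ has error $2^{-\kappa}$ against $\mathsf P$.*

Theorem 1.1 follows with $c_1=10^8$. Under its hypotheses, $\delta+\epsilon^2/4\le\frac54\alpha/10^8$, and $N=\lfloor1/\alpha_{\max}\rfloor$ satisfies $\frac12(1-\alpha_{\max})\le N\alpha\le1$.

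Fix the party $\mathsf P$ for the rest of Section 4.1, and write $\rho(C)$ for $\rho_{\mathsf P}(C)$. None of the protocols depends on this choice. A single parameter will measure both the correctness and the secrecy of a triple.

**Definition 4.2** (triple generators). A *triple generator* is a protocol without inputs that outputs sharings $([u],[v],[w])$. An event $G$ is *good* if, conditioned on $G$ and on any value of the view of $\mathsf P$, the pair $(u,v)$ is uniform and $w=uv$. The event may depend on auxiliary coins that are used only in the analysis. The generator has *failure $\gamma$* if some good event has probability at least $1-\gamma$.

The theorem follows from four lemmas.

**Lemma 4.3** (squaring). *There is a protocol $\mathsf{Sq}$ that makes at most $4$ calls to $C$ in expectation, and induces a channel $C'$ with $\lambda(C')=\lambda(C)^2$ and $\rho(C')=\rho(C)^2$.*

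**Lemma 4.4** (weak triples). *There is a triple generator $\mathsf{Table}$ that, over a channel with $\lambda(C)=\lambda\le1$ and $\rho(C)=\rho$, makes at most $16/\lambda$ calls in expectation and has failure $4\sqrt{1-\rho^2}+\lambda^2$.*

**Lemma 4.5** (combining triples). *There is a triple generator $\mathsf{Comb}$ that runs a given generator twelve times, and has failure $66\gamma^2$ if the given one has failure $\gamma$.*

**Lemma 4.6** (triples to OT). *There is an OT protocol that runs a given generator once, and has error $\gamma$ against $\mathsf P$ if the generator has failure $\gamma$.*

*Proof of Theorem 4.1.* Let $\ell=2^d$ be the power of two in $[4N,8N)$, so that $1\le\ell\alpha<8$. Apply $\mathsf{Sq}$ recursively $d$ times. This gives a channel $C_d$, one call to which costs at most $4^d=\ell^2$ calls to $C$ in expectation.

For $0<\alpha\le\frac14$, the number $\lambda(C)=\frac{1-2\alpha}{1+2\alpha}$ lies in $[e^{-5\alpha},e^{-4\alpha}]$. By Lemma 4.3 and Proposition 3.2,
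$$e^{-40}\le\lambda(C_d)\le e^{-4},\qquad1-\rho(C_d)^2=1-\rho(C)^{2\ell}\le2\ell\Big(\delta+\frac{\epsilon^2}4\Big)<10^{-6}.$$
So $\mathsf{Table}$ over $C_d$ has failure $4\cdot10^{-3}+e^{-8}$, and makes at most $16e^{40}\ell^2$ calls to $C$ in expectation.

Cut it off, with all output shares zero, if it attempts more than $10^{22}\ell^2$ calls to $C$. By Markov's inequality, this happens with probability below $10^{-3}$. Whether it happens is determined by the view of $\mathsf P$, so a good event remains good when intersected with the event that there is no cutoff. We obtain a generator that always makes $O(N^2)$ calls and has failure
$$\gamma_0=4\cdot10^{-3}+e^{-8}+10^{-3}<1/132 .$$

Now apply $\mathsf{Comb}$ recursively $r=\lceil\log_2\kappa\rceil$ times. The failures satisfy $66\gamma_{i+1}=(66\gamma_i)^2$, so $\gamma_r\le2^{-2^r}\le2^{-\kappa}$. The number of calls grows by a factor of $12^r\le12\kappa^4$. Finally, apply Lemma 4.6. ∎

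#### 4.1.1 Squaring a Channel

**Protocol 4.7** ($\mathsf{Sq}$).

1. Call $C$ twice to obtain $[E_1],[E_2]$, and open $E_1\oplus E_2$. Repeat until the opened value is $0$.
2. Output $[E_1]$.

*Proof of Lemma 4.3.* A trial makes two calls, and is accepted with probability $\Pr[E=0]^2+\Pr[E=1]^2\ge\frac12$. This gives the bound on the cost. In the accepted trial, $E_1=E_2=b$ with probability proportional to $\Pr[E=b]^2$, so $\lambda(C')=\lambda(C)^2$.

Given that the output noise is $b$, the view of $\mathsf P$ is distributed as $J\times D_b^{\mathsf P}\times D_b^{\mathsf P}$. Here $J$ is the distribution of its view of the rejected trials, which does not depend on $b$ by Fact 3.3. Multiplicativity gives $\rho(C')=\rho(C)^2$. ∎

#### 4.1.2 From Channels to Weak Triples

**Protocol 4.8** ($\mathsf{Table}$).

1. Call $C$ four times to obtain $[E_{00}],[E_{01}],[E_{10}],[E_{11}]$, and open the XOR of the four bits. Repeat until the opened value is $1$.
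2. Output $[u]=[E_{10}]\oplus[E_{11}]$, $\ [v]=[E_{01}]\oplus[E_{11}]$ and $[w]=[E_{11}]$.

*Proof of Lemma 4.4.* A trial is accepted with probability $(4\lambda+4\lambda^3)/(1+\lambda)^4\ge\lambda/4$, which gives the bound on the cost. Let $U_{ij}$ be the event that, in the accepted trial, $E_{ij}=1$ and the other three noise bits are $0$. Then
$$\Pr[U_{ij}]=\frac{\lambda}{4\lambda+4\lambda^3}=\frac1{4(1+\lambda^2)},$$
and $U_{ij}$ implies $(u,v,w)=(i,j,ij)$.

Let $M(\omega)=\min\{D_0^{\mathsf P}(\omega),D_1^{\mathsf P}(\omega)\}$. Its total mass is $1-\tau$, where $\tau\le\sqrt{1-\rho^2}$ by Proposition 3.2. Using an auxiliary coin, declare a call with noise $b$ and view $\omega$ to be *blind* with probability $M(\omega)/D_b^{\mathsf P}(\omega)$. Then, for both values of $b$,
$$\Pr[\text{the call is blind and }V^{\mathsf P}=\omega\mid E=b]=M(\omega).$$

Let $G$ be the event that some $U_{ij}$ occurs and all four calls of the accepted trial are blind. These calls are independent given their noise bits. Hence the probability that $G$ and $U_{ij}$ both occur, and that $\mathsf P$ sees $\omega_1,\dots,\omega_4$ in these calls, is
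$$\frac{M(\omega_1)M(\omega_2)M(\omega_3)M(\omega_4)}{4(1+\lambda^2)}.$$
This does not depend on $(i,j)$, and the rejected trials are independent of the accepted one. So $G$ is good. Summing the last expression over $(i,j)$ and the views gives
$$\Pr[G]=\frac{(1-\tau)^4}{1+\lambda^2}\ge1-4\tau-\lambda^2.\qquad∎$$

#### 4.1.3 Amplifying Weak Triples

**Protocol 4.9** ($\mathsf{Comb}$).

1. Create sharings $[x_0],[x_1],[y_0],[y_1]$, with each party choosing its shares uniformly at random.
2. For every $i,j\in\{0,1\}$ and $k\in\{1,2,3\}$, run the given generator. Use its triple to multiply $[x_i]$ and $[y_j]$, obtaining $[s_{ijk}]$.
3. For every $i,j$, open $s_{ij1}\oplus s_{ij2}$. Set $[s_{ij}]=[s_{ij1}]$ if the value is $0$, and $[s_{ij}]=[s_{ij3}]$ otherwise.
4. Output $[x_0]\oplus[x_1]$, $\ [y_0]\oplus[y_1]$ and $\bigoplus_{i,j}[s_{ij}]$.

*Proof of Lemma 4.5.* Each of the twelve independent runs has a good event of probability at least $1-\gamma$. Call a run *bad* if its event does not occur, and let $G$ be the event that at most one run is bad. Then $\Pr[G]\ge1-\binom{12}2\gamma^2=1-66\gamma^2$. We show that $G$ is good.

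Condition on the set of bad runs, of size at most one. Single out a run $(i,j,k)$ such that none of the other eleven is bad. Condition further on:

- the views of $\mathsf P$ in all twelve runs, and its shares from Step 1;
- the triple of run $(i,j,k)$, and the bits $x_i$ and $y_j$.

The runs and the sharings of Step 1 are mutually independent. So, under this conditioning, the other eleven triples have defect $0$. Moreover, their 22 bits $u,v$, together with $x_{1-i}$ and $y_{1-j}$, are independent and uniform.

*Correctness.* By (1), at most one of the twelve products is wrong. Step 3 therefore always selects a correct one: if the first two agree then both are correct, and otherwise the third is. The last output is thus a sharing of $(x_0\oplus x_1)(y_0\oplus y_1)$.

*Secrecy.* The rest of the view of $\mathsf P$ is the list of values opened in Steps 2 and 3. The two values opened in multiplication $(i,j,k)$ are fixed by the conditioning. So are the four values opened in Step 3, since by (1) each is the XOR of two defects. Each of the remaining 22 values is masked by its own uniform bit.

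The list is therefore independent of $(x_{1-i},y_{1-j})$. Hence $(x_0\oplus x_1,\,y_0\oplus y_1)$ is uniform given the conditioning and the entire view of $\mathsf P$. Averaging over the conditioning shows that $G$ is good. ∎

#### 4.1.4 From Triples to OT

**Protocol 4.10.** Party $\mathsf A$ holds $m_0,m_1$, and party $\mathsf B$ holds $c$.

1. Regard $m_0\oplus m_1$ and $c$ as shared bits, where in each case the other party's share is $0$.
2. Run the generator, and use its triple to multiply these two bits, obtaining $[s]$.
3. $\mathsf A$ sends $m_0\oplus s^{\mathsf A}$, and $\mathsf B$ outputs $m_0\oplus s^{\mathsf A}\oplus s^{\mathsf B}$.

*Proof of Lemma 4.6.* Condition on a good event of the generator, and note that this event does not depend on the inputs. By (1), $\mathsf B$ outputs $m_0\oplus c(m_0\oplus m_1)=m_c$.

The two opened values are masked by $u$ and $v$, so they are uniform given the view of $\mathsf P$ in the generator. The message of Step 3 equals $m_c\oplus s^{\mathsf B}$, which is determined by $m_c$ and the earlier view of $\mathsf B$. Hence the conditional view of $\mathsf P$ has the same distribution on $z$ as on $z^{\mathsf P}$. The good event has probability at least $1-\gamma$, so the error is at most $\gamma$. ∎

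This completes the proof of Theorem 4.1, and hence of Theorem 1.1.

### 4.2 The Computational Setting

The passage to the computational setting follows [HMSS19]: estimate the agreement, and then apply a hybrid argument. Views now have length polynomial in $\kappa$.

**Definition 4.11** (computational leakage). A channel ensemble $C=\{C_\kappa\}$ has *$(\epsilon,\delta)$-computational leakage* if for each party $\mathsf P$ there is an ensemble $\widetilde C$ such that:

- every $\widetilde C_\kappa$ has $(\epsilon(\kappa),\delta(\kappa))$-leakage to $\mathsf P$;
- the distributions of $(V^{\mathsf P},O^{\mathsf A},O^{\mathsf B})$ in $C_\kappa$ and in $\widetilde C_\kappa$ are indistinguishable to PPT machines that may sample from both channels.

In the *non-uniform* variant, the distinguishers are instead non-uniform PPT machines.

The definition in [HMSS19] requires a single $\widetilde C$ for both parties, so it implies this one.

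**Theorem 4.12** (small computational leakage implies OT). *Let $C$ have $\alpha$-agreement and [non-uniform] $(\epsilon,\delta)$-computational leakage. Suppose that for some polynomial $p$ and all large $\kappa$,*
$$\max\{10^8\epsilon^2,\,1/p\}\le\alpha<1/8\qquad\text{and}\qquad\delta\le\epsilon^2 .$$
*Then there is a semi-honest [non-uniformly] computationally secure OT in the $C$-hybrid model.*

*Proof.* Take $p$ to be integer valued, and define a protocol $\Gamma$ as follows. The parties make $\kappa p^2$ calls and open their noise bits. Let $\frac12+\hat\alpha$ be the fraction of zeros. If $\hat\alpha<1/(2p)$, they stop. Otherwise they run $\Delta(1^\kappa,1^N)$ with $N=\lceil1/(2\hat\alpha)\rceil\le p$. This protocol is oblivious and runs in polynomial time.

Fix $\mathsf P$ and the corresponding $\widetilde C$. Its agreement $\tilde\alpha$ is negligibly close to $\alpha$, because a distinguisher sees both output bits. So for large $\kappa$ we have $0.9\alpha\le\tilde\alpha\le\frac14$, and hence $\delta+\epsilon^2/4\le\tilde\alpha/(2\cdot10^7)$.

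By Hoeffding's inequality, an execution of $\Gamma$ over $\widetilde C$ has $0.9\tilde\alpha\le\hat\alpha\le1.1\tilde\alpha$ except with probability $e^{-\Omega(\kappa)}$. In that case the parties do not stop, and $\frac14\le N\tilde\alpha\le1$. The estimation is independent of the inputs and of the later calls. By Theorem 4.1, $\Gamma^{\widetilde C}$ thus has negligible error against $\mathsf P$.

Since $\Gamma$ is oblivious, the view of $\mathsf P$ and the output of $\mathsf B$ can be computed efficiently from the inputs and polynomially many independent samples of $(V^{\mathsf P},O^{\mathsf A},O^{\mathsf B})$. Replace these samples one at a time, obtaining the others from the sampling oracles or, in the non-uniform case, as advice. This shows that each of the two pairs in Definition 3.5 is indistinguishable between $\Gamma^C$ and $\Gamma^{\widetilde C}$. The pairs are statistically close in $\Gamma^{\widetilde C}$, so they are indistinguishable in $\Gamma^C$. ∎

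If $C$ is induced by a PPT protocol, running that protocol in place of each call gives semi-honest OT in the plain model. As in [HMSS19], security against malicious parties then follows from two standard results. Semi-honest OT implies one-way functions [IL89], and one-way functions suffice to compile semi-honest protocols into maliciously secure ones [GMW87].

## 5 Two-Party Differentially Private XOR

**Definition 5.1.** Consider a functionality or protocol with one-bit inputs $x,y$, in which each party's view begins with its output bit.

- It has *perfect agreement* if both parties always output the same bit $O$.
- It has *accuracy $\beta$* if $\Pr[O=x\oplus y]=\frac12+\beta$ for uniform inputs.
- It is *$\epsilon$-DP* if the following holds for each party and each value of its input. The party's views $W_0,W_1$, under the two inputs of the other party, satisfy $W_0\approx_{\epsilon,0}W_1$.
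- It is *semi-honest $\epsilon$-IND-DP* if, instead, every non-uniform PPT $\mathsf D$ and both $b\in\{0,1\}$ satisfy
$$\Pr[\mathsf D(W_b)=1]\le e^{\epsilon}\Pr[\mathsf D(W_{1-b})=1]+\mathrm{neg}(\kappa).\tag{2}$$

**Theorem 5.2** (differentially private XOR implies OT). *Let $0<\beta\le\frac12$ and $\beta\ge4\cdot10^8\epsilon^2$.*

1. *An $\epsilon$-DP functionality with perfect agreement and accuracy $\beta$ yields semi-honest statistically secure OT, in time $\mathrm{poly}(\kappa,1/\beta)$.*
2. *Let $\epsilon,\beta$ be functions of $\kappa$ with $\beta\ge1/\mathrm{poly}(\kappa)$. A PPT semi-honest $\epsilon$-IND-DP protocol with perfect agreement and accuracy at least $\beta$ yields non-uniformly computationally secure OT.*

We use the channel of [HMSS19], without its balancing bit. The parties run the XOR computation on uniform inputs $X,Y$, and output $O^{\mathsf A}=X$ and $O^{\mathsf B}=Y\oplus O$. The noise is $E=X\oplus Y\oplus O$, so the agreement equals the accuracy.

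**Lemma 5.3.** *Suppose that the view $V^{\mathsf P}$ determines the input of $\mathsf P$ and the bit $O$, and satisfies the $\epsilon$-DP condition. Then this channel has $(2\epsilon,0)$-leakage to $\mathsf P$, and its agreement is at most $\epsilon/4$.*

*Proof.* Once $V^{\mathsf P}=\omega$ is fixed, the two values of $E$ correspond to the two values of the other party's input, in some order. That input is uniform and independent of the input of $\mathsf P$. So $\Pr[V^{\mathsf P}=\omega,E=0]$ and $\Pr[V^{\mathsf P}=\omega,E=1]$ are within a factor $e^\epsilon$ of each other.

Summing over $\omega$ shows the same for $\Pr[E=0]$ and $\Pr[E=1]$, and dividing gives the leakage bound. Finally, $\frac{1+2\alpha}{1-2\alpha}\le e^\epsilon$ implies $\alpha\le\epsilon/4$. ∎

For the computational case we need, as [HMSS19] does, the following form of the dense model theorem. It is the implication from IND-CDP to $\mathrm{SIM}_{\forall\exists}$-CDP, for a mechanism with two possible inputs.

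**Theorem 5.4** ([MPRV09]). *Let $\epsilon(\kappa)\in[0,1]$, and let $W_0,W_1$ be ensembles of polynomial-length strings that satisfy (2). Then there are ensembles $\widetilde W_0,\widetilde W_1$ such that $\widetilde W_0\approx_{\epsilon,0}\widetilde W_1$ for every $\kappa$, and each $\widetilde W_b$ is indistinguishable from $W_b$ to non-uniform PPT machines.*

*Proof of Theorem 5.2.* The hypotheses give $\epsilon<10^{-4}$. The first item follows from Lemma 5.3 and Theorem 4.1, with $N=\lfloor1/\beta\rfloor$.

For the second item, let $C$ be the channel above and fix $\mathsf P$. Apply Theorem 5.4 to the views of $\mathsf P$, once for each value of its input. Define $\widetilde C$ as follows. Draw $X,Y$, and give $\mathsf P$ its input and a sample of the corresponding $\widetilde W$. Read $O$ from that sample, and let the outputs be $X$ and $Y\oplus O$. The other party sees only its own output.

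By perfect agreement, $(V^{\mathsf P},O^{\mathsf A},O^{\mathsf B})$ is the same efficient function of $X$, $Y$ and the sampled view in both channels. So its two distributions are indistinguishable.

By Lemma 5.3, $\widetilde C$ has $(2\epsilon,0)$-leakage to $\mathsf P$ and agreement at most $\epsilon/4$. Hence $C$ has non-uniform $(2\epsilon,0)$-computational leakage, and for large $\kappa$ its agreement $\alpha$ satisfies $10^8(2\epsilon)^2\le\beta\le\alpha<1/8$. Theorem 4.12 completes the proof. ∎

## Conclusion and Open Problems

The proof uses the leakage bound only through the inequality $1-\rho_{\mathsf P}(C)\le\alpha/(2\cdot10^7)$. We made no attempt to optimize the constants. It would be interesting to find the largest ratio $(1-\rho)/\alpha$ that still guarantees OT as $\alpha\to0$, and to know whether the quadratic dependence of the number of calls on $1/\alpha$ is necessary.
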